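\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Esc}{\operatorname{Esc}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Slow escape and the minimum modulus]{Slow escape, Hausdorff measure and the minimum modulus of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

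\begin{abstract}
Bergweiler and Peter showed that, in the Eremenko--Lyubich class, the points escaping more slowly than a prescribed rate have infinite Hausdorff measure for every gauge function of the form $t^{1+o(1)}$. We prove this with no hypothesis on the singular values. It suffices that the minimum modulus is $o(r)$, and here $o(r)$ cannot be replaced by $O(r)$. We also show that these functions, and all meromorphic functions having a direct tract with an unbounded boundary component, have hyperbolic dimension greater than one. This answers a question of Waterman.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec1}

For a transcendental entire function $f$, the \emph{escaping set} $I(f)$ is formed by the points $z$ with $f^n(z)\to\infty$, and the \emph{Julia set} $J(f)$ by the points near which the iterates $f^n$ are not a normal family. Background on these sets can be found in \cite{B93,BR}. We write $\dim$ for Hausdorff dimension and $H_h$ for the Hausdorff measure associated with a gauge function $h$; see section~\ref{sec2}.

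The size of these sets is best understood in the \emph{Eremenko--Lyubich class} $B$ of transcendental entire functions with a bounded set of singular values \cite{EL}. For $f\in B$, Stallard \cite{Sta} proved that $\dim J(f)>1$. Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ} showed that there is even a \emph{hyperbolic set} of dimension greater than~$1$, that is, a compact forward invariant set on which some iterate is expanding. On the other hand, Rempe and Stallard \cite{RS} found $f\in B$ with $\dim I(f)=1$, and Fu and Su \cite{FS} have recently obtained such an example with finitely many singular values.

By a theorem of Rippon and Stallard \cite{RipS}, there are always points in $J(f)$ that escape arbitrarily slowly. Given a sequence $(p_n)$ of positive numbers tending to $\infty$, put
\[
\Esc(f,(p_n))=\{z\in I(f)\colon |f^n(z)|\le p_n\text{ for all large }n\}.
\]
Bergweiler and Peter \cite[Theorem~1]{BP} proved that $H_h(\Esc(f,(p_n)))=\infty$ whenever $f\in B$ and
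\begin{equation}\label{1a}
\lim_{t\to0}\frac{\log h(t)}{\log t}=1 .
\end{equation}
The example in \cite{RS} shows that $h(t)=t^{1+\eps}$ cannot be allowed here for any $\eps>0$. We shall instead weaken the hypothesis on~$f$.

Some hypothesis is needed. Bishop \cite{Bi} constructed a function with $\dim J(f)=1$ whose slowly escaping points have dimension~$0$, and Bergweiler \cite{B12b} showed that the points with bounded orbit can have arbitrarily small dimension. A natural class containing $B$ is that of the functions bounded on a curve tending to $\infty$. For these, Bergweiler \cite{B12a} proved that $I(f)\cap J(f)$ has packing dimension~$2$, and Cui \cite{Cui} that it has Hausdorff dimension~$2$ if the order is finite. These results use rapidly escaping orbits and give no bound for the size of $\Esc(f,(p_n))$.

Our condition is much weaker than boundedness on a curve. Let $L(r,f)$ and $M(r,f)$ be the minimum and the maximum of $|f|$ on the circle $|z|=r$.

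\begin{thmintro}\label{thm1}
There is an absolute constant $C_0>1$ with the following property. Let $f$ be a transcendental entire function such that
\begin{equation}\label{1b}
L(r,f)\le R\quad\text{for }R\le r\le C_0R
\end{equation}
holds for some arbitrarily large values of $R$. Let $h$ be a gauge function satisfying \eqref{1a} and let $p_n\to\infty$. Then
\[
H_h\bigl(\Esc(f,(p_n))\cap J(f)\bigr)=\infty .
\]
In particular, $\dim(\Esc(f,(p_n))\cap J(f))\ge1$.
\end{thmintro}

The hypothesis holds if $L(r,f)\le r/C_0$ for all large $r$, and hence if $L(r,f)=o(r)$. So Theorem~\ref{thm1} applies to every transcendental entire function that is bounded on a curve tending to $\infty$ or has a finite deficient value. In particular, it contains \cite[Theorem~1]{BP}.

The main step of the proof extends the theorem of \cite{BKZ}, and it also works for meromorphic functions.

\begin{thmintro}\label{thm2}
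Let $f$ be as in Theorem~\ref{thm1}, or let $f$ be a meromorphic function in the plane such that $f(z)/z$ tends to $0$ along one curve tending to $\infty$ and to $\infty$ along another. Then for every $r>0$ there is a hyperbolic set of dimension greater than $1$ in $\{z\colon|z|>r\}$. In particular, the points of $J(f)$ with bounded orbit have dimension greater than~$1$.
\end{thmintro}

A \emph{direct tract} of a meromorphic function $f$ is an unbounded component $G$ of a set $\{z\colon |f(z)|>R\}$ which contains no poles. Waterman \cite[\S1]{W} asked whether $\dim J(f)>1$ if $f$ has a direct tract with an unbounded boundary component. He proved this for simply connected tracts under a restriction on the singular values. Theorem~\ref{thm2} gives a positive answer in general. Indeed, $f$ is bounded on a curve in $\partial G$ tending to $\infty$. The subharmonic function $v$ which equals $\log|f/R|$ in $G$ and $0$ elsewhere therefore satisfies $\max_{|z|=r}v(z)\ge c\sqrt r$ for some $c>0$ and large $r$, by Wiman's theorem \cite[Theorem~6.4]{Hay}. By a theorem of Lewis, Rossi and Weitsman \cite{LRW} there is then a curve tending to $\infty$ along which $v(z)/\log|z|\to\infty$.

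Our last result shows that the bound on the minimum modulus in Theorem~\ref{thm1} has the right order of magnitude.

\begin{thmintro}\label{thm3}
Let $f(z)=Az\sin z$, where $A$ is a sufficiently large even integer. Then $L(r,f)\le Ar$ for all $r$, and $\Esc(f,(2^n))$ has one-dimensional Hausdorff measure zero.
\end{thmintro}

Thus Theorem~\ref{thm1} holds for $L(r,f)=o(r)$ and fails for $L(r,f)=O(r)$. Both behaviours occur in the family $\lambda z\sin z$. We do not determine the best value of $C_0$, nor whether the weaker conclusion $\dim\Esc(f,(p_n))\ge1$ survives for $L(r,f)=O(r)$.

Let us outline the proof of Theorem~\ref{thm1}. As in \cite{BP}, we find iterated function schemes of dimension greater than $1$ arbitrarily far out, and let an orbit follow each of them for a long time before it moves to the next. In \cite{BKZ,BP} the schemes come from a logarithmic tract, which is not available here. We use instead that the function $w/(w-f)$ is large on one continuum and small on another. The weak type inequality for the Cauchy transform then forces its residues $-w/f'(z)$, where $f(z)=w$, to have a large sum of moduli, unless $w$ is exceptional. The main difficulty is to keep the points $z$ away from the exceptional values, so that the estimate can be iterated. We do this by cutting off the exceptional set, which is small in terms of the $1/4$-dimensional Hausdorff content. To pass from sums over preimages to iterated function schemes we adapt ideas from the theory of pressure for rational functions; see Przytycki, Rivera-Letelier and Smirnov \cite{PRS}.

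The analytic tools are collected in section~\ref{sec2}. The schemes are constructed in section~\ref{sec3} and joined in section~\ref{sec4}. Sections~\ref{sec5} and~\ref{sec6} are devoted to Theorem~\ref{thm3}.

\section{Hausdorff measures and Cauchy transforms}\label{sec2}

We denote by $D(a,r)$ and $\overline D(a,r)$ the open and closed disks of radius $r$ around $a$, and put $\lambda D=D(a,\lambda r)$ for $D=D(a,r)$. Area measure is denoted by $m$. Unless stated otherwise, $C$ is an absolute constant which may change from one occurrence to the next.

A \emph{gauge function} is a continuous increasing function $h\colon[0,\eta)\to[0,\infty)$ with $h(0)=0$. The measure $H_h(Y)$ is the limit as $\delta\to0$ of the infimum of $\sum_jh(\diam Y_j)$ over all countable covers of $Y$ by sets $Y_j$ of diameter less than $\delta$. It follows directly from this definition that $H_h(Y)=\infty$ if $Y$ carries a probability measure $\nu$ with
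\begin{equation}\label{2a}
\lim_{r\to0}\,\sup_{x\in Y}\frac{\nu(\overline D(x,r))}{h(r)}=0 .
\end{equation}

For compact $E$, let $\kappa(E)$ be the infimum of $\sum r_i^{1/4}$ over all finite covers of $E$ by open disks with radii $r_i$. By Frostman's lemma \cite[Theorem~8.8]{Mat}, $E$ carries a measure $\mu$ such that
\begin{equation}\label{2b}
\kappa(E)\le C\mu(E)\quad\text{and}\quad \mu(D(z,r))\le r^{1/4}\ \text{ for all }z,r .
\end{equation}

\begin{lemma}\label{sep}
If $\kappa(E)<\delta$, then $E$ can be covered by disks $D_1,\dots,D_n$ with radii $r_1\le\dots\le r_n$ such that $\sum r_i^{1/4}<\delta$ and
\begin{equation}\label{2c}
3D_i\cap D_j=\emptyset\quad\text{for }i<j .
\end{equation}
\end{lemma}

\begin{proof}
Among the covers with $\sum r_i^{1/4}<\delta$ take one with the fewest disks. If $i<j$ and $3D_i$ meets $D_j$, then $D_i\cup D_j$ lies in a disk of radius $r_j+4r_i$. Since $(r_j+4r_i)^{1/4}\le r_j^{1/4}(1+r_i/r_j)\le r_j^{1/4}+r_i^{1/4}$, this contradicts minimality.
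\end{proof}

For a disk $D$ and a measurable function $u$ we put
\[
\av{u}_D=\left(\frac1{m(D)}\int_D|u|^{1/8}\,dm\right)^{8}.
\]
This is at most the mean of $|u|$ over $D$, and $\av{u+v}_D\le C(\av u_D+\av v_D)$.

Given a finite measure $\mu$, we say that a function $a\ge0$ is \emph{of weak type $K$} if $\mu(\{a>t\})\le Kt^{-1/4}$ for all $t>0$. The first part of the next lemma is a form of Kolmogorov's inequality, and the second is due to Stein, Taibleson and Weiss \cite{STW}.

\begin{lemma}\label{weak}
\textup{(a)} Let $g(\omega,\zeta)\ge0$ be Borel measurable and of weak type $K$ in $\omega$ for each $\zeta\in D$. Then $\omega\mapsto\av{g(\omega,\cdot)}_D$ is of weak type $4K$.

\textup{(b)} If $a_1,\dots,a_n$ are of weak type $K$ and $r_i>0$, then $\sum r_ia_i$ is of weak type $2K\sum r_i^{1/4}$.
\end{lemma}

\begin{proof}
For (a), let $G$ be the set where $\av{g(\omega,\cdot)}_D>t$. Then
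\[
t^{1/8}\mu(G)\le\sup_{\zeta}\int_Gg(\omega,\zeta)^{1/8}d\mu(\omega)
\le\int_0^\infty\min\{\mu(G),Kx^{-2}\}\,dx=2\sqrt{K\mu(G)} .
\]
For (b), note that $\sum r_ia_i>t$ implies $\sum\min\{r_ia_i,t\}\ge t$, and that $\int\min\{r_ia_i,t\}\,d\mu\le\frac43Kr_i^{1/4}t^{3/4}$.
\end{proof}

The \emph{Cauchy transform} of a finite complex measure $\tau$ is
\[
\cC\tau(z)=\frac1\pi\int\frac{d\tau(\zeta)}{z-\zeta},
\]
defined where the integral converges absolutely. It satisfies $\db\,\cC\tau=\tau$. We shall use the following known result.

\begin{lemma}\label{tolsa}
There is an absolute constant $c_0>0$ such that every continuum $\Gamma\subset\C$ carries a measure $\sigma$ with $\sigma(\Gamma)\ge c_0\diam\Gamma$ and $\sigma(D(z,r))\le r$ for all $z,r$, for which
\[
\sigma(\{z\colon|\cC\tau(z)|>t\})\le C\|\tau\|/t
\]
for all finite complex measures $\tau$ and all $t>0$.
\end{lemma}

Indeed, the analytic capacity of $\Gamma$ is at least $\frac14\diam\Gamma$. By Tolsa's theorem \cite{T03} there is thus a measure $\sigma$ with the first two properties for which the Cauchy operator has norm at most $1$ on $L^2(\sigma)$. The weak type inequality for the maximal Cauchy transform of an arbitrary measure then holds by Nazarov, Treil and Volberg \cite{NTV}. See also \cite[Chapters 2, 4 and~6]{T14}.

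We call $u$ \emph{admissible} in a bounded open set $\Omega$ if $u=\psi g$, where $\psi\in C^1(\C)$ and $g$ is meromorphic in $\C$ with at most simple poles in $\overline\Omega$. In $\Omega$ the distribution $\db u$ is then the finite measure
\[
\db u=g\,\db\psi\,dm+\pi\sum_{g(a)=\infty}\psi(a)\operatorname{res}(g,a)\,\delta_a .
\]
Its total variation measure is denoted by $|\db u|$.

\begin{lemma}\label{split}
Let $u$ be admissible in a disk $D$ of radius $r$ and let $\tau$ be the restriction of $\db u$ to $D$. Then, apart from the poles, $u=v+\cC\tau$ in $D$ with a holomorphic function $v$, and
\begin{align}
\sup_{\frac12D}|v|&\le C\left(\av u_D+\|\tau\|/r\right),\label{2d}\\
\int_{\frac12D}|u|\,dm&\le C\left(r^2\av u_D+r\|\tau\|\right).\label{2e}
\end{align}
\end{lemma}

\begin{proof}
The function $v=u-\cC\tau$ is continuous off the poles and satisfies $\db v=0$, so it extends holomorphically to $D$ by Weyl's lemma. By Fubini's theorem, $\int_D|\cC\tau|\,dm\le2r\|\tau\|$. As $|v|^{1/8}$ is subharmonic, we have $|v|\le C\av v_D\le C(\av u_D+\av{\cC\tau}_D)$ in $\frac12D$. Both estimates follow.
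\end{proof}

The next two lemmas allow us to discard the part of $\db u$ lying in a union of small disks. It is essential that the rest of $\db u$ enters with the factor~$1$.

\begin{lemma}\label{cut1}
For every disk $D$ of radius $r$ there is a $C^1$-function $\chi\colon\C\to[0,1]$, equal to $0$ in $2D$ and to $1$ outside $3D$, such that
\[
\int|u\,\db\chi|\,dm\le\int_{3D\setminus D}(1-\chi)\,d|\db u|+Cr\av u_{3D}
\]
for all $u$ admissible in $3D$.
\end{lemma}

\begin{proof}
We may assume that $D=D(0,1)$. Put $d(z)=3-|z|$ and $\chi=(1-d^{16})^2$ for $2\le|z|\le3$. For $1<|z|<3$ we have $|\db\chi|\le Cd^{15}$ and $d^{16}\le C(1-\chi)$.

Let $0<\theta\le1/2$. Take a Whitney type family of disks $\Delta_j=D(z_j,\theta d_j)$, with $2\le|z_j|<3$ and $d_j=d(z_j)$, such that the disks $\frac12\Delta_j$ cover $\{2\le|z|<3\}$ and no point lies in more than $C$ of the $\Delta_j$, with $C$ independent of $\theta$. We have $\Delta_j\subset3D\setminus D$, and $d_j/2\le d\le3d_j/2$ in $\Delta_j$. Since $d_j\le1$, \eqref{2e} gives
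\begin{align*}
\int|u\,\db\chi|\,dm
&\le C\sum_jd_j^{15}\left(\theta d_j|\db u|(\Delta_j)+(\theta d_j)^{-14}\Bigl(\int_{\Delta_j}|u|^{1/8}dm\Bigr)^{8}\right)\\
&\le C\theta\int_{3D\setminus D}(1-\chi)\,d|\db u|+C\theta^{-14}\av u_{3D}.
\end{align*}
Now choose $\theta$ with $C\theta\le1$.
\end{proof}

\begin{lemma}\label{cut2}
Let $g$ be admissible in $\Omega$. Let $D_1,\dots,D_n$ be disks with radii $r_i$ which satisfy \eqref{2c} and $3D_i\subset\Omega$. Then there is a $C^1$-function $\psi\colon\C\to[0,1]$, equal to $1$ outside $\bigcup3D_i$, such that
\[
|\db(\psi g)|(\Omega)\le|\db g|\Bigl(\Omega\setminus\bigcup_iD_i\Bigr)+C\sum_ir_i\av g_{3D_i}.
\]
\end{lemma}

\begin{proof}
Let $\chi_i$ be the function of Lemma~\ref{cut1} for $D_i$. Put $u_0=g$, $u_i=\chi_iu_{i-1}$ and $\Omega_i=\Omega\setminus\bigcup_{j>i}D_j$. We have $\chi_i=0$ in $D_i$, and $3D_i\setminus D_i\subset\Omega_{i-1}$ by \eqref{2c}. Hence
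\begin{align*}
|\db u_i|(\Omega_i)&\le\int_{\Omega_{i-1}}\chi_i\,d|\db u_{i-1}|+\int|u_{i-1}\,\db\chi_i|\,dm\\
&\le|\db u_{i-1}|(\Omega_{i-1})+Cr_i\av g_{3D_i}.
\end{align*}
Summing over $i$ gives the conclusion with $\psi=\chi_1\cdots\chi_n$.
\end{proof}

Finally we give a lower bound for $|\db u|$.

\begin{lemma}\label{local}
There are absolute constants $\eps\in(0,1/14)$ and $c_1>0$ with the following property. Let $\Lambda\ge8$ and let $u$ be admissible in $D=D(a,\Lambda\ell)$, with $\av u_D\le\eps\Lambda^{16}$. Let $\Gamma_0,\Gamma_1$ be continua such that
\begin{equation}\label{2f}
\Gamma_0\cup\Gamma_1\subset\overline D(a,2\ell),\quad\diam\Gamma_0\ge\eps^2\ell,\quad\diam\Gamma_1\ge\ell ,
\end{equation}
and let $V$ be a finite union of disks whose radii have sum $\rho$. Suppose that, apart from the poles, $|u|\ge1/2$ on $\Gamma_0\setminus V$ and $|u|\le\eps$ on $\Gamma_1\setminus V$. Then
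\[
|\db u|(D)+\rho\ge c_1\ell .
\]
\end{lemma}

\begin{proof}
We may assume that $a=0$ and $\ell=1$. Write $u=v+\cC\tau$ as in Lemma~\ref{split} and suppose that $\|\tau\|+\rho<c_1\le\eps$. Then $|v|\le C\eps\Lambda^{16}$ in $D(0,\Lambda/2)$ by \eqref{2d}. So the Taylor polynomial $v_0$ of degree $15$ of $v$ at $0$ satisfies
\[
|v-v_0|\le C\eps\Lambda^{16}\sum_{k\ge16}(4/\Lambda)^k\le C\eps\quad\text{in }\overline D(0,2).
\]
Let $\sigma_j$ be the measure of Lemma~\ref{tolsa} for $\Gamma_j$. Let $G_j$ consist of the points of $\Gamma_j\setminus V$ which are not poles and satisfy $|\cC\tau|\le\eps$. If $c_1$ is small in terms of $\eps$, then
\[
\sigma_j(G_j)\ge c_0\diam\Gamma_j-c_1-Cc_1/\eps\ge\tfrac12c_0\diam\Gamma_j .
\]
Thus $G_0\neq\emptyset$, and $G_1$ cannot be covered by $15$ disks of radius $c_0/32$. Hence $G_1$ contains $16$ points with mutual distances at least $c_0/32$. At these points $|v_0|\le C\eps$. Lagrange interpolation gives $|v_0|\le C\eps$, and so $|v|\le C\eps$, throughout $\overline D(0,2)$. At a point of $G_0$ we obtain $1/2\le|u|\le C\eps$, which is false for small $\eps$.
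\end{proof}

\section{Preliminaries for the proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec3}

Let $f$ be meromorphic in the plane, put $F(\zeta)=f(e^\zeta)$, and let $\eps$ be as in Lemma~\ref{local}. We call $(a,\ell)$ a \emph{crossing of level $y$} if $|\Ima a|\le\pi$, $0<\ell\le\pi$, and there are continua $\Gamma_0,\Gamma_1$ satisfying \eqref{2f} such that
\[
|F|\le e^y\ \text{ on }\Gamma_0\quad\text{and}\quad|F|\ge6e^y/\eps\ \text{ on }\Gamma_1 .
\]
We say that $f$ \emph{oscillates over} a compact interval $\cI$ if for all $x,y\in\cI$ there is a crossing $(a,\ell)$ of level $y$ with $\Rea a=x$.

\begin{lemma}\label{osc}
Let $\cI=[x_0,x_0+l]$, where $x_0$ is sufficiently large in terms of $f$ and $l$. Then $f$ oscillates over $\cI$ in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is transcendental entire and $L(e^x,f)\le e^{x_0}/2$ for $x\in\cI$;
\item[(b)] $f(z)/z$ tends to $0$ and to $\infty$ along two curves tending to $\infty$.
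\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y\in\cI$. In case (a), choose $a$ with $\Rea a=x$, $|\Ima a|\le\pi$ and $|F(a)|\le e^y/2$. Let $\ell$ be the distance from $a$ to the set where $|F|\ge6e^y/\eps$. As $M(r,f)/r\to\infty$, we have $0<\ell\le\pi$. Since $|F-F(a)|\le7e^y/\eps$ in $D(a,\ell)$, the Schwarz lemma shows that $|F|\le e^y/2+7\eps e^y\le e^y$ on $\Gamma_0=\overline D(a,\eps^2\ell)$. Some point of $\partial D(a,\ell)$ lies on the boundary of a component of $\{|F|>6e^y/\eps\}$, and this component is unbounded by the maximum principle. So there is a curve $\Gamma_1$ in $\overline D(a,2\ell)$ from this point to $\partial D(a,2\ell)$ on which $|F|\ge6e^y/\eps$.

In case (b), both curves meet the circle $|z|=e^x$. Choose logarithms $a,b$ of two such intersection points, with $|\Ima a|\le\pi$ and $|b-a|\le\pi$. Put $\ell=\pi$, and let $\Gamma_0$ and $\Gamma_1$ be the lifts of the curves starting at $a$ and $b$, followed until they reach $\partial D(a,2\pi)$.
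\end{proof}

The following proposition is the heart of the paper.

\begin{prop}\label{main}
There are absolute constants $l_0,\delta_0>0$ with the following property. Let $f$ oscillate over an interval $\cI\subset[2,\infty)$ of length $l_0$ and put $\cA=\{z\colon\log|z|\in\cI\}$. Let $P\subset\C$ be finite and let $0<\rho<1$ satisfy $\rho^{1/4}\,\#P\le\delta_0$. Then there is a non-empty set $X\subset\cA$ with $\dist(X,P)\ge\rho$ such that
\begin{equation}\label{3a}
\sum_{z\in X\cap f^{-1}(w)}\frac{|w|}{|zf'(z)|}\ge4\quad\text{for all }w\in X .
\end{equation}
Moreover, each $w\in X$ has preimages $z,z'\in X$ with $|z'|\ge3|z|$.
\end{prop}

Here and below a term with vanishing denominator is read as $\infty$.

\begin{proof}
Let $\Lambda$ be a large integer. It will be an absolute constant, and the constants $C$ do not depend on it. Put
\[
N=\Lambda^4,\quad l_0=8\Lambda N,\quad\delta_0=1/(4\Lambda^2).
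\]
Divide the rectangle $Q=\{\zeta\colon\Rea\zeta\in\cI,\ |\Ima\zeta|\le4\Lambda\}$ into $N$ open squares $Q_j$ of side $8\Lambda$, with centres $x_j\in\cI$. The exponential function is at most $2\Lambda$-to-one on $Q$. Likewise, for $v\in\C$ and $0<t\le1/2$,
\begin{equation}\label{3b}
\{\omega\in Q\colon|1-ve^{-\omega}|\le t\}\text{ is covered by $2\Lambda$ disks of radius }2t .
\end{equation}

For $Y\subset\C$ put
\[
S_j(\omega,Y)=\sum_{\zeta\in Y\cap Q_j,\ F(\zeta)=e^\omega}\left|\frac{F(\zeta)}{F'(\zeta)}\right| .
\]
If $Y$ is open, this is lower semicontinuous in $\omega$. We define a decreasing sequence of open sets by $Y_0=\{\omega\colon\dist(e^\omega,P)>\rho\}$ and
\[
Y_{n+1}=\{\omega\in Y_0\colon S_j(\omega,Y_n)>\Lambda^{-2}\text{ for at least $N/4$ indices }j\}.
\]
Call $j$ \emph{$n$-good} if $\kappa(\overline{Q_j}\setminus Y_n)<1/\Lambda$. We shall show by induction that
\begin{equation}\label{3c}
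\text{at least $N/2$ indices are $n$-good.}
\end{equation}
By \eqref{3b}, the set $Q\setminus Y_0$ is covered by $2\Lambda\,\#P$ disks of radius $\rho$, and $2\Lambda\rho^{1/4}\#P\le1/(2\Lambda)$. Thus all indices are $0$-good.

Suppose that \eqref{3c} holds for $n$. Let $\mu_k$ be a measure as in \eqref{2b} for the compact set $\overline{Q_k}\setminus Y_{n+1}$, and put $\mu=\sum_k\mu_k$. Then $\mu(D(z,r))\le2r^{1/4}$ for $r\le1$. We fix an $n$-good index $j$ and prove in three steps that
\begin{equation}\label{3d}
\mu(\{\omega\colon S_j(\omega,Y_n)\le\Lambda^{-2}\})\le C\Lambda^2 .
\end{equation}

\emph{Step 1: two families of disks.} Cover $\overline{Q_j}\setminus Y_n$ by disks $D_i$ as in Lemma~\ref{sep}, with $\sum r_i^{1/4}<1/\Lambda$ and hence $\sum r_i\le\Lambda^{-4}$. There is an open square $\Omega\subset Q_j$ with centre $x_j$ and side at least $8\Lambda-2$ whose boundary meets none of the disks $3D_i$. We keep only those $D_i$ for which $3D_i\subset\Omega$. They still cover $\Omega\setminus Y_n$.

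Consider the $l_0$ levels $y=\min\cI+k$, where $0\le k<l_0$. For each of them, Vitali's covering lemma, applied to $[x_j-1,x_j+1]$, gives a finite family $\cF_y$ of crossings $(a,\ell)$ of level $y$ with $|\Rea a-x_j|\le1$ such that the intervals $(\Rea a-\Lambda\ell,\Rea a+\Lambda\ell)$ are disjoint and
\[
\sum_{(a,\ell)\in\cF_y}\ell\ge\frac1{3\Lambda}.
\]
The disks $D(a,\Lambda\ell)$ are then disjoint. They lie in $\Omega$ since $\pi+\pi\Lambda<4\Lambda-1$. To each $\omega\in Q$ we assign a level $y(\omega)$ with $0\le\Rea\omega-y(\omega)\le1$.

\emph{Step 2: exceptional values.} For $\omega\in Q$ put
\[
g_\omega=\frac1{1-e^{-\omega}F}.
\]
The poles of $g_\omega$ are the solutions of $F(\zeta)=e^\omega$, and the residue at a simple pole is $-F(\zeta)/F'(\zeta)$. Let $g^*_\omega=|g_\omega|$ where $|g_\omega|>2$, and $g_\omega^*=0$ elsewhere. By \eqref{3b}, for each $\zeta$ the function $\omega\mapsto g^*_\omega(\zeta)$ is of weak type $C\Lambda$ with respect to $\mu$. By Lemma~\ref{weak}(a), so is $\omega\mapsto\av{g_\omega^*}_D$ for every disk $D$. Note also that $\av{g_\omega}_D\le C(1+\av{g^*_\omega}_D)$.

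We call $\omega\in Q$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(i)] the crossings in $\cF_{y(\omega)}$ with $\av{g_\omega}_{D(a,\Lambda\ell)}>\eps\Lambda^{16}$ contribute more than half of the sum of $\ell$ over $\cF_{y(\omega)}$;
\item[(ii)] $\sum_ir_i\av{g_\omega^*}_{3D_i}>\Lambda^{-2}$;
\item[(iii)] $g_\omega$ has a multiple pole in $Q$.
\end{enumerate}
For a single crossing, the inequality in (i) holds on a set of $\mu$-measure at most $C\Lambda\cdot\Lambda^{-4}$. By Chebyshev's inequality, applied for each level, (i) holds on a set of measure at most $Cl_0\Lambda^{-3}\le C\Lambda^2$. By Lemma~\ref{weak}(b), (ii) holds on a set of measure at most $C\Lambda\cdot\Lambda^{-1}\cdot\Lambda^{1/2}$. Finally, (iii) holds for only finitely many $\omega\in Q$, and $\mu$ has no atoms. So the exceptional values have measure at most $C\Lambda^2$.

\emph{Step 3: the other values.} Let $\omega\in Q$ not be exceptional. Let $u=\psi g_\omega$, with $\psi$ from Lemma~\ref{cut2}. The poles of $g_\omega$ in $\Omega\setminus\bigcup D_i$ lie in $Y_n\cap Q_j$. Since (ii) fails and $\sum r_i\le\Lambda^{-4}$, we obtain
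\begin{equation}\label{3e}
|\db u|(\Omega)\le\pi S_j(\omega,Y_n)+C\Lambda^{-2}.
\end{equation}

Remove from $\cF_{y(\omega)}$ the crossings described in (i). Remove also those for which $\overline D(a,2\ell)$ meets a disk $3D_i$ with $3r_i>\ell$. In the latter case the interval $(\Rea a-\ell,\Rea a+\ell)$ lies within distance $12r_i$ of the real part of the centre of $D_i$. As these intervals are disjoint, the remaining crossings satisfy
\[
\sum\ell\ge\frac1{6\Lambda}-\frac{12}{\Lambda^4}.
\]
Let $(a,\ell)$ be one of them, and let $V$ be the union of the disks $3D_i$ that meet $\overline D(a,2\ell)$. Then $V\subset D(a,\Lambda\ell)$, so that no $D_i$ is used for two of these crossings. Since $|u|\le|g_\omega|$, we have $\av u_{D(a,\Lambda\ell)}\le\eps\Lambda^{16}$. By the definition of a crossing, $|g_\omega|\ge1/2$ on $\Gamma_0$ and $|g_\omega|\le\eps$ on $\Gamma_1$, and $u=g_\omega$ on $(\Gamma_0\cup\Gamma_1)\setminus V$. So Lemma~\ref{local} applies. Summing over the remaining crossings, we find that
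\[
|\db u|(\Omega)+\frac3{\Lambda^4}\ge c_1\left(\frac1{6\Lambda}-\frac{12}{\Lambda^4}\right).
\]
Together with \eqref{3e} this yields $S_j(\omega,Y_n)>\Lambda^{-2}$ if $\Lambda$ is large. This proves \eqref{3d}.

We can now complete the induction. By \eqref{3c}, a point of $Y_0\setminus Y_{n+1}$ satisfies $S_j(\omega,Y_n)\le\Lambda^{-2}$ for at least half of the $n$-good indices~$j$. Averaging \eqref{3d} over these indices gives $\mu(Y_0\setminus Y_{n+1})\le C\Lambda^2$. Also, $\mu(Q\setminus Y_0)\le1/\Lambda$. Hence
\[
\sum_k\kappa(\overline{Q_k}\setminus Y_{n+1})\le C\mu(Q)\le C\Lambda^2 .
\]
So at most $C\Lambda^3$ indices are not $(n+1)$-good, and $C\Lambda^3\le N/2$ for large $\Lambda$. Thus \eqref{3c} holds for all $n$.

Put $Y=Q\cap\bigcap_nY_n$ and $X=\exp Y$. As the $Y_n$ decrease, some $j$ is $n$-good for all $n$. Then $m(Q_j\setminus Y_n)\le\pi\Lambda^{-8}$ for all $n$, so $Y\ne\emptyset$. Let $\omega\in Y$. The equation $F(\zeta)=e^\omega$ has finitely many solutions in $Q$, so $S_j(\omega,Y)=S_j(\omega,Y_n)$ for all $j$ if $n$ is large. Hence $S_j(\omega,Y)>\Lambda^{-2}$ for at least $N/4$ indices $j$. Two of these belong to non-adjacent squares, which gives the last assertion. Moreover, the sum in \eqref{3a} for $w=e^\omega$ is at least $(2\Lambda)^{-1}\sum_jS_j(\omega,Y)\ge\Lambda/8\ge4$.
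\end{proof}

Next we turn \eqref{3a} into an iterated function scheme.

\begin{prop}\label{ifs}
Let $f$, $\cI$ and $\cA$ be as in Proposition~\ref{main} and put $\cA'=\{z\colon\dist(z,\cA)\le1\}$. Then there are a closed disk $U$, an integer $q\ge1$ and a finite family $\Phi$ of branches of $f^{-q}$, univalent in a neighbourhood of $U$, with the following properties.
\begin{enumerate}
\item[(a)] The sets $\phi(U)$, $\phi\in\Phi$, are disjoint and lie in the interior of $U$, and $f^k(\phi(U))\subset\cA'$ for $0\le k\le q$.
\item[(b)] There are numbers $b(\phi)>0$ with $\sum_{\phi\in\Phi}b(\phi)>1$ and
\[
b(\phi)|z-z'|\le|\phi(z)-\phi(z')|\le2^{-q}|z-z'|\quad\text{for }z,z'\in U .
\]
\item[(c)] Each point of $U$ has preimages $z,z'\in\cA'$ with $|z'|\ge2|z|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be large. In this proof $C$ may depend on $f$ and $\cI$, but not on $n$. Choose a set $P_0$ of at most $Cn^6$ points which contains the zeros of $f'$ in $\cA'$ and has distance at most $n^{-3}$ from each point of $\cA$. Let $P$ consist of all finite values $f^k(v)$ with $v\in P_0$ and $0\le k\le n$, and put $\rho=n^{-30}$. Then $\rho^{1/4}\#P\le Cn^{-1/2}\le\delta_0$. Let $X$ be the set given by Proposition~\ref{main}.

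Let $w=w_0,w_1,\dots,w_n\in X$ satisfy $f(w_k)=w_{k-1}$. Put $\rho_k=\rho(1-k/(2n))$ and $\Delta_k=D(w,\rho_k)$. We claim that for $0\le k\le n$ there is a univalent branch
\begin{equation}\label{3f}
\phi_k\colon\Delta_k\to D(w_k,1)\quad\text{of $f^{-k}$ with }\phi_k(w)=w_k .
\end{equation}
This is clear for $k=0$. Suppose that it holds for some $k<n$. Since $\Delta_k\cap P=\emptyset$, the domain $\phi_k(\Delta_k)$ does not meet $P_0$. Koebe's one quarter theorem gives $\rho_k|\phi_k'(w)|\le4n^{-3}$, and the distortion theorem then gives $\phi_k(\Delta_{k+1})\subset D(w_k,16/n)$. By compactness there is $\eta>0$ such that, for each $z\in\cA\cap f^{-1}(\cA)$, the component of $f^{-1}(D(f(z),\eta))$ containing $z$ lies in $D(z,1)$. So if $16/n<\eta$, the component $V$ of $f^{-1}(\phi_k(\Delta_{k+1}))$ containing $w_{k+1}$ lies in $D(w_{k+1},1)$. Thus $f\colon V\to\phi_k(\Delta_{k+1})$ is proper. It has no critical points, since $f^{k+1}(V)\cap P=\emptyset$. Hence it is conformal, and the claim follows.

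For $w\in X$, consider all the branches $\phi=\phi_n$ obtained in this way. They map $D(w,\rho/2)$ onto disjoint subsets of $\cA'$, and $\phi(w)\in X$. Iterating \eqref{3a}, and comparing areas by Koebe's theorem, we find that
\[
\sum_\phi|\phi'(w)|\ge4^n/C\quad\text{and}\quad\sum_\phi|\phi'(w)|^2\le C\rho^{-2}.
\]
The branches with $|\phi'(w)|>3^{-n}$ thus contribute at most $C3^n\rho^{-2}$ to the first sum, and we discard them. Choose $X^*\subset X$ with $\#X^*\le C\rho^{-2}$ such that each point of $X$ has distance at most $\rho/8$ from $X^*$. Recall that $\rho^{-2}=n^{60}$. By the pigeonhole principle, if $n$ is large, then for each $w\in X^*$ there are $w'\in X^*$ and a family $\Phi_w$ of the remaining branches such that
\[
|\phi(w)-w'|\le\rho/8\ \text{ for }\phi\in\Phi_w\quad\text{and}\quad\sum_{\phi\in\Phi_w}|\phi'(w)|\ge3^n .
\]
Put $U_w=\overline D(w,\rho/4)$. By the distortion theorem, the moduli of the difference quotients of $\phi$ on $U_w$ lie between $|\phi'(w)|/C$ and $C|\phi'(w)|$. So, for large $n$, the maps in $\Phi_w$ send $U_w$ onto disjoint subsets of the interior of $U_{w'}$, and they satisfy (b) on $U_w$ with $n$ in place of $q$.

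The self-map $w\mapsto w'$ of the finite set $X^*$ has a periodic point $w$, say of period $p$. Put $U=U_w$ and $q=pn$, and let $\Phi$ consist of all compositions of branches along this cycle. Then (a) and (b) hold. Finally, (c) follows from the last assertion of Proposition~\ref{main} and from \eqref{3f} with $k=1$.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec4}

Let $C_1>8$ be an absolute constant, to be fixed in the proof of Lemma~\ref{link}, and put $C_0=4C_1e^{l_0}$. Suppose that $f$ is transcendental entire and that $R$ is large and satisfies \eqref{1b}. By Lemma~\ref{osc}(a), $f$ oscillates over the interval of length $l_0$ with left endpoint $\log(2C_1R)$. Proposition~\ref{ifs} thus gives a scheme $(U,\Phi)$, which we call a \emph{scheme at $R$}, with
\begin{equation}\label{4a}
\cA'\subset\{z\colon C_1R<|z|<C_0R\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
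By the preceding remark, or by Lemma~\ref{osc}(b), we can apply Proposition~\ref{ifs} with $\cA'\subset\{|z|>r\}$. Let $K$ be the limit set of $\Phi$. By (a), (b) and \cite[Proposition~9.7]{Fal} we have $\dim K\ge s$, where $\sum_\phi b(\phi)^s=1$ and hence $s>1$. Moreover, $f^q(K)=K$ and $|(f^q)'|\ge2^q$ on $K$. So $K\cup f(K)\cup\dots\cup f^{q-1}(K)$ is a hyperbolic set in $\cA'$. It lies in $J(f)$, as every hyperbolic set does.
\end{proof}

For Theorem~\ref{thm1} we have to pass from one scheme to another without returning to the neighbourhood of the origin.

\begin{lemma}\label{link}
Let $f$ be as in Theorem~\ref{thm1}. Let $(U,\Phi)$ and $(U',\Phi')$ be schemes at $R$ and $R'$, where $R<R'$ and $R$ is sufficiently large. Then there are $n\in\N$ and a branch $\theta$ of $f^{-n}$, univalent in a neighbourhood of $U'$, such that $\theta(U')\subset U$, and $|\theta'|\le1/2$ and $|f^k\circ\theta|>R$ on $U'$ for $0\le k\le n$.
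\end{lemma}

\begin{proof}
The limit set of $\Phi'$ is uncountable, so it contains a point $\xi$ which is not on the forward orbit of a critical point. Let $T$ be the set of all $z$ such that, for some $n\ge0$, we have $f^n(z)=\xi$ and $|f^k(z)|>R$ for $0\le k\le n$. It suffices to show that $T$ meets the interior of $U$. For then we compose the corresponding inverse branch near $\xi$ with a long composition of maps in $\Phi'$ whose image contains $\xi$.

We first show that
\begin{equation}\label{4b}
T\cap\{z\colon t<|z|<2t\}\ne\emptyset\quad\text{for }R\le t\le C_1R .
\end{equation}
A \emph{pair of height $r$} consists of points $a,b\in T$ with $r/C_0\le|a|\le|b|=r$ and $|a-b|\ge r/C_0$. Note that then $r>R$. By Proposition~\ref{ifs}(c) and \eqref{4a}, two preimages of $\xi$ form such a pair. Consider the following domains $G$ with compact subsets $S$:
\begin{enumerate}
\item[(1)] $G=D(0,1)$ and $S=\overline D(0,1/2)$;
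\item[(2)] $G=D(0,4)\setminus\overline D(1,1/2)$ and $S=\{0\}\cup\{|z|=2\}$;
\item[(3)] $G=\{1<|z|<2\}$ and $S=\{|z|=3/2\}$.
\end{enumerate}
By Montel's theorem there is an absolute constant $K$ such that in all three cases, and for all $\lambda\in\C\setminus\{0\}$, the following holds. If $f$ omits a pair of height $r$ in $\lambda G$ and $\min_{\lambda S}|f|\le r$, then $\max_{\lambda S}|f|\le Kr$. Write $M(t)=M(t,f)$. As $f$ is transcendental and $\log M(t)$ is convex in $\log t$, we may assume that $R>|f(0)|$ and
\[
M(3t/2)>KC_0M(t)\quad\text{and}\quad M(t/16)>Kt\quad\text{for }t\ge R .
\]

Let $a,b$ be a pair of height $r>C_0M(R)$. By Picard's theorem there is a point $z_1$ of least modulus $t$ with $f(z_1)\in\{a,b\}$. Then $M(t)\ge r/C_0>M(R)$, so $t>R$. By (1) we have $M(t/2)\le Kr$, and so $t\le r/8$. Since $M(2t)>KC_0M(t)\ge Kr$, case (2) with $\lambda=z_1$ gives $z_2$ with $f(z_2)\in\{a,b\}$, $t\le|z_2|<4t$ and $|z_2-z_1|>t/2$. Thus $z_1,z_2$ is a pair of height less than $r/2$. After finitely many such steps we reach a pair of height $r\le C_0M(R)$. For $R\le t\le C_1R$ we now have
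\[
L(3t/2,f)\le R<r\quad\text{and}\quad M(3t/2)>KC_0M(R)\ge Kr .
\]
By (3), the annulus $\{t<|z|<2t\}$ contains a preimage of a point of this pair. This proves \eqref{4b}.

Put $W=\C\setminus\overline T$ and $W'=\{z\in W\colon|z|>R\}$. Since $f$ is an open map, the definition of $T$ shows that $f(W')\subset W$. Let $\lambda_W$ and $\lambda_{W'}$ be the densities of the hyperbolic metrics of curvature $-1$ on the components of these sets. If $z\in W$ and $R\le|z|\le C_1R/8$, then \eqref{4b} gives $a,b\in T$ with $2<|a/z|<4$ and $8<|b/z|<16$. Comparison with $\C\setminus\{a,b\}$ yields $\lambda_W(z)\ge c/|z|$, with an absolute constant $c>0$. So for $z\in W$ with $|z|\ge C_1R$, the hyperbolic disk in $W$ of radius $d=c\log(C_1/8)$ around $z$ lies in $W'$. We fix $C_1$ so that $\coth(d/2)\le3/2$. The Schwarz--Pick lemma then gives
\[
\lambda_W(f(z))|f'(z)|\le\lambda_{W'}(z)\le\tfrac32\lambda_W(z)\quad\text{for }z\in W,\ |z|\ge C_1R .
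\]
Let $\zeta$ be the fixed point of some $\phi\in\Phi$. It is an interior point of $U$, its orbit lies in $\{|z|>C_1R\}$, and $|(f^q)'(\zeta)|\ge2^q$. If $\zeta\in W$, then the whole orbit lies in $W$, and the last inequality gives $|(f^q)'(\zeta)|\le(3/2)^q$. Hence $\zeta\in\overline T$, as required.
\end{proof}

The rest of the argument follows the pattern of \cite[\S2 and \S4]{BP}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take an increasing sequence $R_k\to\infty$ of large numbers satisfying \eqref{1b}, schemes $(U_k,\Phi_k)$ at $R_k$, and maps $\theta_k\colon U_{k+1}\to U_k$ as in Lemma~\ref{link}. Each $\theta_k$ has a lower Lipschitz constant $b(\theta_k)>0$ on $U_{k+1}$.

Given positive integers $n_k$, let $\cT_1,\cT_2,\dots$ be the sequence of families which consists of $n_1$ copies of $\Phi_1$, then $\{\theta_1\}$, then $n_2$ copies of $\Phi_2$, then $\{\theta_2\}$, and so on. The copies of $\Phi_k$ and $\{\theta_k\}$ form the $k$-th \emph{block}, and $k(l)$ denotes the block of the index $l$. A \emph{cylinder} of level $l$ is the image of a composition $\tau_1\circ\dots\circ\tau_l$ with $\tau_i\in\cT_i$. Let $Y$ be the set of points which lie in cylinders of all levels. The diameters of the cylinders tend to $0$, and each cylinder contains a preimage of a repelling periodic point under some iterate. Hence $Y\subset J(f)$.

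The orbit of a point of $Y$ splits into consecutive finite pieces corresponding to the blocks. The $k$-th piece lies in an annulus $\{R_k<|z|\le M_k\}$, where $M_k$ does not depend on the $n_j$. For $k\ge2$ it begins after time $n_{k-1}$. If $n_{k-1}$ is so large that $p_n\ge M_k$ for $n\ge n_{k-1}$, we therefore have
\[
Y\subset\Esc(f,(p_n))\cap J(f).
\]

Choose a decreasing sequence of numbers $s_k>1$ with $\sum_{\phi\in\Phi_k}b(\phi)^{s_k}\ge1$. Give the maps $\phi\in\Phi_k$ probabilities not exceeding $b(\phi)^{s_k}$, give $\theta_k$ probability $1$, and let $\nu$ be the resulting product measure on $Y$. Choose a decreasing sequence of numbers $d_k\in(0,1)$ such that distinct sets $\phi(U_k)$, $\phi\in\Phi_k$, have distance greater than $d_k$.

Let $x\in Y$ correspond to the sequence $(\tau_l)$, and put $B_l=b(\tau_1)\cdots b(\tau_l)$ and $r_l=d_{k(l)}B_l$. Then $r_l$ decreases and $r_l\le2^{-l}$. By considering the first index at which two sequences differ, we see that $\overline D(x,r_l)\cap Y$ lies in the cylinder of level $l$ containing $x$. Thus, if $r_{l+1}<r\le r_l$ and $k=k(l)$, then
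\[
\nu(\overline D(x,r))\le B_l^{s_k}\prod_{j\le k}b(\theta_j)^{-s_k}
\quad\text{and}\quad B_l\le\frac r{d_{k+1}b(\tau_{l+1})}.
\]
Hence $\nu(\overline D(x,r))\le K_kr^{s_k}$, where $K_k$ depends neither on $x$ nor on the $n_j$. For $k\ge2$ we also have $r\le2^{-n_{k-1}}$. By \eqref{1a} we can take $n_{k-1}$ so large that $K_kt^{s_k}\le h(t)/k$ for $t\le2^{-n_{k-1}}$. Since $k\to\infty$ as $r\to0$, uniformly in $x$, this gives \eqref{2a}. Thus $H_h(Y)=\infty$.
\end{proof}

\section{Preliminaries for the proof of Theorem~\ref{thm3}}\label{sec5}

Let $f(z)=Az\sin z$. We fix a large absolute constant $T$ and then take the even integer $A$ large. The constants $C$ depend on neither. Put
\[
R=A^4\quad\text{and}\quad\Omega=\{w\colon|w|\ge R,\ |f(w)|\ge R\}.
\]
We write $z=x+iy$. The point of taking $A$ even is that the critical values of $f$ are then very close to zeros of $f$.

\begin{lemma}\label{exp1}
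Let $|z|\ge R$ and $w=f(z)\in\Omega$. Then
\begin{equation}\label{5a}
|z\cos z|\ge T\quad\text{and}\quad|f'(z)|\ge\tfrac12A|z\cos z| .
\end{equation}
Moreover, there is a branch of $f^{-1}$ which maps $w$ to $z$ and $D(w,1/|w|)$ univalently into $D(z,1/|z|)$.
\end{lemma}

\begin{proof}
Suppose that $|z\cos z|<T$. Then $|z-z_0|\le CT/|z|$ for an odd multiple $z_0$ of $\pi/2$, and so $|w\mp Az_0|\le CAT^2/|z|$ for a suitable sign. As $Az_0$ is a multiple of $\pi$, it follows that $|\sin w|\le CAT^2/|z|$. Since $|w|\le2A|z|$, we get $|f(w)|\le CA^3T^2<R$, a contradiction.

We now have
\[
|\sin z|\le e^{|y|}\le|\sin z|+|\cos z|\le1+2|\cos z|\le\frac2T|z\cos z| ,
\]
and \eqref{5a} follows from $f'(z)=A(\sin z+z\cos z)$. In $D(z,1/|z|)$ we have $|f''|\le CA|z|e^{|y|}$, and thus
\[
|f'-f'(z)|\le CAe^{|y|}\le\frac CT|f'(z)|\le\frac12|f'(z)| .
\]
So $f$ is univalent in this disk, and the image contains $D(w,|f'(z)|/(4|z|))$ by Koebe's theorem. It remains to check that $|wf'(z)|\ge4|z|$. If $|\cos z|\ge1/2$, this follows from $|f'(z)|\ge A|z|/4$. Otherwise $|w|\ge A|z|/2$, and it follows from $|f'(z)|\ge AT/2$.
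\end{proof}

\begin{lemma}\label{exp2}
For $w\in\Omega$ we have
\begin{equation}\label{5b}
\sum_{f(z)=w,\ |z|\ge R}\frac{|w|^{1/2}}{|z|^{1/2}|f'(z)|}\le\frac C{\sqrt A}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that a vertical strip of width $1$ contains at most $C$ of the points $z$ in the sum. For $|y|\ge1$, the modulus $|z\sin z|$ is comparable to $|z|e^{|y|}$. So for two such points in the strip with $|y|\ge1$, the values of $|y|$ differ by at most $C$. The points in the strip are thus covered by at most $C$ disks $D(z_0,1)$ centred at some of them. The function
\[
G(\zeta)=\frac{f(z_0+\zeta)-w}{A|z_0|e^{|\Ima z_0|}}
\]
satisfies $|G|\le C$ in $D(0,2)$ and $|G'(0)|+|G''(0)|\ge1/2$. Functions with these two properties form a compact family without constant members. Hence $G$ has at most $C$ zeros in $D(0,1)$.

Put $V=|w|/A$. Then $V\ge1$, and $|z\cos z|^2=|z^2-(w/A)^2|\ge\bigl||z|^2-V^2\bigr|$. By \eqref{5a}, the term belonging to $z$ in \eqref{5b} is at most $2/\sqrt A$ times
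\[
\frac{V^{1/2}}{|z|^{1/2}\max\bigl\{1,\bigl||z|^2-V^2\bigr|^{1/2}\bigr\}}.
\]
Over the points with $|z|\le V/2$, these quantities add up to at most $CV^{-1/2}\sum_{1\le k\le V}k^{-1/2}\le C$. If $|z|>V/2$, then $|\sin z|<2$ and so $|y|\le2$. At most $C$ of these points therefore have their modulus in a given interval of length $1$, and they contribute at most
\[
C\Bigl(1+\sum_{1\le k\le V}(Vk)^{-1/2}+\sum_{k\ge V}V^{1/2}k^{-3/2}\Bigr)\le C .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{sec6}

Clearly $L(r,f)\le|f(r)|\le Ar$. Let $A$ be so large that the right side of \eqref{5b} is at most $1/32$. For $j\in\N$ put
\[
Y_j=\{z\colon R+1\le|f^n(z)|\le2^{j+n}\text{ for all }n\ge0\}.
\]
Each point of $\Esc(f,(2^n))$ is mapped into $Y_j$ by $f^j$ for some $j$. Preimages of sets of length zero under a non-constant entire function have length zero. So it suffices to show that each $Y_j$ has length zero.

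Fix $j$, let $n\in\N$ and put $p=2^{j+n}$. Choose a set $W\subset f^n(Y_j)$ of at most $Cp^4$ points such that each point of $f^n(Y_j)$ has distance at most $1/(2p)$ from $W$. For $w\in W$, let $Z_w$ be the set of all $z'\in f^{-n}(w)$ with $|z'|\le2^j+1$ and $|f^k(z')|\ge R$ for $0\le k\le n$. Since $w\in\Omega$, we can apply \eqref{5b} $n$ times and obtain
\begin{equation}\label{6a}
\sum_{z'\in Z_w}\frac1{|(f^n)'(z')|}\le32^{-n}(2^j+1)^{1/2}.
\end{equation}

Let $z\in Y_j$ and choose $w\in W$ with $|w-f^n(z)|\le1/(2p)$. By Lemma~\ref{exp1} there is a univalent branch $\phi$ of $f^{-n}$ on $D(f^n(z),1/p)$ which maps $f^n(z)$ to $z$ and satisfies $|f^k\circ\phi-f^k(z)|<1$ for $0\le k\le n$. Thus $z'=\phi(w)$ lies in $Z_w$. Koebe's distortion theorem gives $|z-z'|\le C/|(f^n)'(z')|$.

It follows from \eqref{6a} that $Y_j$ is covered by disks whose radii add up to at most
\[
Cp^4\,32^{-n}(2^j+1)^{1/2}=C\,16^j(2^j+1)^{1/2}\,2^{-n}.
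\]
Letting $n\to\infty$ completes the proof.\qed

\end{document}
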